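\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\mypar}[1]{\par\smallskip\noindent{\sffamily\bfseries #1.}}

\title{Crossing numbers with forbidden topological patterns: a simpler proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
Hamm, Klute and Parada gave a fixed-parameter algorithm for extending a partial drawing with at most $k$ new crossings while avoiding a set of topological crossing patterns. Most of their proof goes into describing embeddings in monadic second-order logic, by means of framings, markers at small vertex cuts, and predicates for 3-connected components. We replace all of this by one exchange argument. Some solution alternates only boundedly often across every cut of a decomposition tree, so a formula can guess its entire rotation system. We also show that one hypothesis must be corrected. Patterns have to be anchored at \emph{new} crossings, as the original proof assumes. Otherwise the problem is NP-hard even for $k=0$.
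\end{abstract}

\section{Introduction}

The \emph{crossing number} of a graph is the least number of crossings in any of its drawings. Computing it is NP-hard~\cite{GJ}, but Grohe~\cite{Grohe} showed that it is fixed-parameter tractable (FPT) in the solution value $k$. His algorithm shrinks the graph until its treewidth is bounded and then applies Courcelle's theorem. Hamm and Hlin\v{e}n\'y~\cite{HH} carried this plan over to partially predrawn graphs, and M\"unch and Rutter~\cite{MR} to drawings that avoid combinatorial crossing patterns. Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} treat many drawing styles by embedding graphs into 2-complexes, but do not allow a predrawing.

The main theorem of Hamm, Klute and Parada~\cite{HKP} combines predrawings with \emph{topological} patterns, which may prescribe sides of cycles and may contain long paths. Whether such a pattern occurs depends on the embedding, and monadic second-order logic (MSO) cannot quantify over cyclic orders of unbounded length. Their proof therefore describes the embedding indirectly. It uses the framings of~\cite{HH} and the obstructions to partially embedded planarity~\cite{JKR}, records choices at 1- and 2-cuts by markers and flags, checks that these are consistent, and combines them with a separation predicate for 3-connected components.

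\mypar{Contribution}
We prove the theorem without these devices. Our formula guesses all crossings and rotations, and then checks the definitions. As printed, the theorem is false unless $\mathrm{P}=\mathrm{NP}$ (\Cref{prop:hard}), so we prove it with the hypothesis that its original proof uses. \Cref{rem:scope} compares the two statements precisely.

\mypar{Algorithm overview}
The simplification lies in the case of bounded treewidth. We fix a tree whose leaves are the edges of the graph. If the two sides of a cut of this tree alternate very often in a drawing, then we can slide a piece hanging at one vertex, or swap two parallel pieces, so that they alternate less. When no such move is left, boundedly many sets encode the rotation system. Colin de Verdi\`ere and Magnard~\cite{CM} use moves of this kind for embeddings into 2-complexes, and the dealternation lemma of Boja\'nczyk and Pilipczuk~\cite{BP} serves the same purpose for tree decompositions. What we add is that the moves can respect the predrawing and the patterns. For swaps we borrow the idea behind Simon's congruence on words~\cite{Simon}.

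Our treewidth reduction keeps the outline of~\cite{HKP}: redraw the middle of a wall without crossings, and delete an edge there, bichromatic if possible. It is longer than theirs because three points need an argument. The new drawing must fit the old one, an issue related to flippability in~\cite{HH}. Deleting an edge of a predrawn cycle may forget which vertices the cycle separates. Finally, several paths have to be rerouted at once.

\mypar{Outline}
\Cref{sec:prelim} lists our tools and \Cref{sec:patterns} states the theorem. \Cref{sec:reduce,sec:solve} prove it, and \Cref{sec:conclusion} gives open problems.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{HKP}, drawings are simple, so two edges share at most one point, and no outer face is distinguished. We therefore draw on the oriented sphere. The \emph{planarization} $\DD^\times$ of a drawing $\DD$ has a vertex at each crossing. A \emph{dart} is a directed edge, located at its tail. A \emph{corner} is a pair of consecutive darts in the rotation at a vertex. A \emph{bridge} of a cycle $C$ in $G$ is a chord, or a component of $G-V(C)$ together with its edges to $C$. Its vertices on $C$ are its \emph{attachments}.

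Two drawings are \emph{isotopic} if an orientation-preserving homeomorphism maps one to the other. The following is standard; see~\cite{Angelini,MT}.

\begin{observation}\label{obs:iso}
Two crossing-free drawings of a graph with the same rotations are isotopic if and only if every directed cycle has the same vertices on its left in both. Equivalently, their faces induce the same partition of the darts and isolated vertices, where a dart belongs to the face on its left. For connected graphs, equal rotations suffice.
\end{observation}

In~\cite{HKP}, two drawings are \emph{equivalent} if their planarizations have the same rotations and the same vertex sets as face boundaries. Rotations determine the faces of each component, and two faces of a connected simple plane graph have the same vertices only if the graph is a cycle. So equivalence is isotopy with one extra freedom: a component that is a cycle may be redrawn along the same curve in the opposite direction. We call these components \emph{reversible cycles}.

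A \emph{partially predrawn graph} $(G,\Gamma)$ is a graph with a drawing $\Gamma$ of a subgraph. An \emph{extension} is a drawing of $G$ that draws this subgraph equivalently to $\Gamma$. After an isotopy, we may assume that it contains $\Gamma$ itself, with some cycles reversed. The crossings of $\Gamma$ are \emph{old} and all others are \emph{new}. A \emph{wall} is a subdivision of a parallelogram-shaped part of the hexagonal lattice.

\begin{theorem}\label{thm:tools}
The following hold, with all functions computable.
\begin{enumerate}[(a)]
\item \cite{RS5,Grohe} Given $G$ and $s$, one can in FPT time find an $s\times s$ wall in $G$ or conclude that $\tw(G)\le g(s)$.
\item \cite{RS7,GHR} Suppose that a plane graph has $t$ disjoint paths, and that a vertex $v$ is separated from all their ends by $\ell(t)$ disjoint nested cycles. Then there are $t$ disjoint paths that join the same pairs and avoid $v$.
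\item \cite{Angelini} One can decide in polynomial time whether a graph has a crossing-free drawing containing a given drawing of a subgraph.
\item \cite{ST} For a connected plane graph $H$ with at least two edges, there is a subcubic tree with leaf set $E(H)$ in which each tree edge separates the two darts of at most $2\tw(H)+2$ corners.\footnote{The carving-width of the medial graph is twice the branch-width, and the branch-width is at most $\tw(H)+1$.}
\item \cite{Bodlaender,Courcelle} Finding a tree decomposition of width $w$, if one exists, is FPT in $w$. Deciding an MSO sentence $\varphi$ on a relational structure of treewidth $w$ is FPT in $w+|\varphi|$.
\end{enumerate}
\end{theorem}

\section{Forbidding Topological Patterns}\label{sec:patterns}

A \emph{pattern} is a partially predrawn planar graph $(P,\Pi)$. Each vertex is marked as a crossing or as a real vertex of some color. Each edge is either \emph{ordinary} or a \emph{path edge} of some color. Uncolored graphs are the case of a single color. Every vertex and edge is also marked as predrawn or not, which refers to $\Gamma$ and not to $\Pi$. An \emph{anchor} is a vertex marked as a crossing that is not predrawn. We require the following.
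\begin{description}
\item[(P1)] Each component of $P$ contains an anchor, and the ends of path edges are anchors.
\item[(P2)] Each component of $\Pi$ contains an anchor or a neighbor of an anchor in $P$.
\item[(P3)] If a vertex other than an anchor has degree at least three in $\Pi$, then all its edges in $\Pi$ are marked as predrawn.
\end{description}
The second half of (P1) is the crossing locality assumption of~\cite{HKP}, and (P3) follows from their side specification constraint.

An \emph{occurrence} in an extension $\DD$ is a subdivision of $P$ in $\DD^\times$ in which only path edges are subdivided and the part corresponding to $\Pi$ is drawn equivalently to $\Pi$. Vertices and ordinary edges must match their marks and colors, where predrawn means belonging to $\Gamma^\times$. The inner vertices of a path must have the color of its path edge and be non-predrawn vertices of $G$. If the path edge is marked as predrawn, then the path must instead run along $\Gamma$, through vertices of $\Gamma^\times$ of that color. An extension is \emph{$\PP$-free} if no pattern of the set $\PP$ occurs in it.

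Take a crossing-free extension of $(P,\Pi)$ and a disc that meets only interiors of path edges. Redraw these edges within the disc, turn their crossings into anchors, and subdivide them by further anchors at will. The resulting pattern predraws what has become of $\Pi$. We call $\PP$ \emph{$k$-crossing contraction safe} if it contains every pattern with at most $k$ anchors that arises in this way from one of its members.

\begin{theorem}\label{thm:main}
Let $(G,\Gamma)$ be a connected, vertex-colored, partially predrawn graph, and let $\PP$ be a $k$-crossing contraction safe set of patterns with at most $p$ vertices each. Deciding whether there is a $\PP$-free extension with at most $k$ new crossings is FPT in $k+|\PP|+p$.
\end{theorem}

\begin{remark}\label{rem:scope}
This is~\cite[Theorem~2]{HKP} with one correction. There, the conditions on components in (P1) and (P2) can also be met by old crossings, although the proof treats only new ones. This makes no difference if $\Gamma$ is crossing-free. Three other points are matters of reading.
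\begin{itemize}
\item We take $G$ to be connected, as the problem definitions and the proof in~\cite{HKP} do.
\item Their definition of safeness does not say what happens to $\Pi$. It implies ours when $\Pi$ draws no path edge, as in their applications. Otherwise we let $\Pi$ follow the redrawn edges.
\item We read condition~(ii) in their definition of an occurrence as saying that exactly the predrawn objects are matched to objects marked as predrawn. This keeps the interiors of paths off $\Gamma$. Their pseudolinear application uses paths along $\Gamma$ instead. We cover both kinds, but not a single path that switches between them.
\end{itemize}
\end{remark}

\begin{proposition}\label{prop:hard}
If old crossings may serve as anchors, then the problem is NP-hard for $k=0$ and a fixed set of patterns without path edges.
\end{proposition}
\begin{proof}
We reduce from 3-coloring a connected plane graph $F$~\cite{GJS}. At each vertex $v$, attach a $K_{2,3}$ with sides $\{v,v'\}$ and $\{v_1,v_2,v_3\}$. At each $v_i$, attach a path with three edges whose first and last edges cross. Predraw all of this without other crossings. Give $v$ color $0$, give $v_i$ color $i$, and give the rest color $4$. Finally, add the edges $vv'$, which are not predrawn.

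Without new crossings, each edge $vv'$ independently chooses one of the three faces of its $K_{2,3}$. This amounts to choosing the unique $i$ for which the triangle $vv_iv'$ separates the other two vertices $v_j$.

Let $P$ consist of an edge $uv$, the two copies of $K_{2,3}$, the edges $uu'$ and $vv'$, and the six edges from the $u_j$ and $v_j$ to their crossings. For each $i$, forbid $P$ with every drawing $\Pi$ of the triangles $uu_iu'$, $vv_iv'$ and the four other $u_j,v_j$ in which each triangle separates its own pair. Then $\Pi$ has maximum degree two, and each of its components contains a neighbor of a crossing. An extension avoids these patterns exactly if adjacent vertices of $F$ choose differently.
\end{proof}

The same reduction shows that condition~(ii) of~\cite{HKP} must not let predrawn objects match objects marked as not predrawn.

\mypar{Normal form}
We merge the colors that $\PP$ does not mention and turn the old crossings into marked vertices. From now on, $\Gamma$ is crossing-free and ``crossing'' means new crossing. To keep drawings of the original graph simple, we use color-coding~\cite{AYZ}. In FPT time, it lists maps $h$ from the original vertices to $\{0,\dots,4k\}$ such that every set of at most $4k$ vertices is mapped injectively by one of them. We try each $h$ and give all pieces of an original edge $uv$ the \emph{tag} $\{h(u),h(v)\}$.

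A \emph{solution} is a $\PP$-free extension with at most $k$ crossings in which crossing edges have disjoint tags and no two crossings have the same pair of tags. Every solution is a simple drawing of the original graph, and every drawing sought in \Cref{thm:main} is a solution for some $h$. We say \emph{bounded} for bounded by a computable function of $k+|\PP|+p$.

\section{Reducing the Treewidth}\label{sec:reduce}

In a large wall $W\subseteq G$, we look for an edge whose deletion does not change the answer. Index the hexagons of $W$, its \emph{bricks}, by pairs of integers along the two sides of $W$. A \emph{box} is a set of bricks indexed by a product of two intervals with at least four elements each. It is an \emph{$s$-box} if both have $s$ elements. A \emph{ring} is the difference of two concentric boxes, and is at least two bricks thick.

For a box or ring $R$, let $W_R$ be the union of its bricks. This is a subdivision of a 3-connected graph, so by Whitney's theorem its bricks bound faces in each of its crossing-free drawings. We call $R$ \emph{clean} in a drawing if $W_R$ is uncrossed and these faces contain no crossing.

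\begin{observation}\label{obs:clean}
Take $3k+1$ boxes, or concentric rings, whose subwalls are disjoint from each other and from the border of $W$. In a drawing of $G$ with at most $k$ crossings, one of them is clean. For rings this also holds in $G-e$, if $e$ lies on a brick that they surround without touching it.
\end{observation}
\begin{proof}
At most $2k$ subwalls are crossed. Let $W_R$ be uncrossed. Each other subwall lies in a component of $W-V(W_R)$ whose neighbors are not all on one brick of $R$, and deleting $e$ does not change this. So it is drawn outside the brick faces of $R$. Hence the brick faces of different uncrossed subwalls are disjoint, and at most $k$ of these subwalls fail to be clean.
\end{proof}

\subsection{Choosing a Box}

For a box $Q$, let $C_Q$ be the boundary cycle of $W_Q$, directed counterclockwise in the lattice. Let $B_Q$ be the bridge of $C_Q$ in $G$ that contains the rest of $W_Q$. A \emph{model} of $Q$ is a crossing-free extension of $\Gamma$ to $\Gamma\cup C_Q\cup B_Q$. It restricts to a model of every box $Q'\subseteq Q$, because a path cannot leave the inside of $C_{Q'}$ without meeting this cycle. For the same reason, an extension in which $Q$ is clean restricts to a model of $Q$.

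Consider an extension in which $C_Q$ is uncrossed and the edges of $B_Q$ cross only each other. Join consecutive attachments of $B_Q$ by arcs that run closely along $B_Q$. These arcs bound a disc containing $B_Q$, the \emph{hull}. Since $B_Q-V(C_Q)$ is connected, any other bridge of $C_Q$ inside the hull has at most one attachment. We call bridges with at most one attachment \emph{loose}.

Shade the sphere light and dark so that the shade changes exactly across the reversible cycles. The \emph{state} of the extension at $Q$ consists of the side of $C_Q$ that contains the hull and the shades of the arcs. Consecutive arcs differ in shade if and only if exactly one edge of $B_Q$ at their common end lies on a reversible cycle. So there are at most four states.

\begin{lemma}\label{lem:state}
Let $Q$ have a model, and let $Q'\subseteq Q$ be a box with one side on a side of $Q$. Two extensions that have states at both boxes have the same state at $Q$ if and only if they have the same state at $Q'$.
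\end{lemma}
\begin{proof}
Take two adjacent bricks along the common side that are not corners of $Q'$, and let $w$ be their common vertex on $C_Q$. By planarity of the model, a path that leaves $w$ in $B_Q$ and avoids the rest of $C_Q$ first meets the wall on one of these bricks, and hence inside $C_{Q'}$. So $B_Q$ and $B_{Q'}$ have the same edges at $w$. Both states are therefore given by the rotation of the three wall edges at $w$ and the shade just before the first edge of $B_Q$ at $w$.
\end{proof}

\begin{lemma}\label{lem:test}
The states of the models of a box $Q$ can be listed in polynomial time.
\end{lemma}
\begin{proof}
Let $w\in V(C_Q)$ have a wall edge leading inwards. Add initial pieces of the three wall edges at $w$ to $\Gamma$, where they are missing, in each of the polynomially many ways. If a reversible cycle passes through $w$, try both directions. Each choice fixes the side of the hull. It also fixes the shades. If zero, one or two edges of $B_Q$ at $w$ lie on a reversible cycle, then the arcs at $w$ are shaded like the inward wall edge, like the two sides of that one edge, or like $C_Q$ near $w$, respectively.

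It remains to test a graph $J$ for a crossing-free extension. We eliminate the reversible cycles one by one and then apply \Cref{thm:tools}(c). The components of $J$ that do not contain $w$ are entirely predrawn. If one of them separates two predrawn vertices of the component of $w$, we answer no, and otherwise we discard them.

Choose a reversible cycle $Z$ with no other reversible cycle on one side, its inside. Call a bridge of $Z$ \emph{outer} if it has a predrawn vertex outside $Z$, and answer no if it also has one inside. Obtain $J_1$ by contracting each outer bridge, without its attachments, to a predrawn vertex outside $Z$. Test $J_1$ with both directions of $Z$. If neither works, answer no, and if exactly one works, fix it. If both work, continue with the graph $J_2$ formed by $Z$, the outer bridges and a new vertex adjacent to all of $Z$, where the edges of $Z$ are no longer predrawn.

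An extension for $J$ clearly yields one for $J_2$. Conversely, in an extension for $J_2$, redraw each edge of $Z$ along two edges at the new vertex. Now all outer bridges lie on one side of $Z$. Take the drawing of $J_1$ with the matching direction of $Z$, and replace each contracted vertex by a small copy of its bridge. This is an extension for $J$.
\end{proof}

Put $r_0=2\ell(4p)+p+4$ and $\lambda=20(k+1)$.

\begin{lemma}\label{lem:box}
Given a wall of sufficiently large bounded size, we can in FPT time either conclude that there is no solution, or find $r\ge r_0$ and a $\lambda r$-box $Q^*$ that has a model and satisfies the following for every $r$-box $Q\subseteq Q^*$.
\begin{description}
\item[(B1)] Every state of a model of $Q$ is the state at $Q$ of a model of $Q^*$.
\item[(B2)] If $C_{Q^*}\cup B_{Q^*}$ has a predrawn vertex, then so does $C_Q\cup B_Q$.
\item[(B3)] If $W_Q$ is entirely predrawn, then so is $W_{Q^*}$.
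\end{description}
\end{lemma}
\begin{proof}
Define the \emph{rank} of a box $Q$ with a model as the number of states of its models, plus one if $C_Q\cup B_Q$ has no predrawn vertex, plus one if $W_Q$ is entirely predrawn. It lies between $1$ and $6$.

We can pass from a box $Q^*$ to any $Q\subseteq Q^*$ in two steps as in \Cref{lem:state}. So the models of $Q^*$ show equally many states at $Q^*$ and at $Q$. Hence none of the three summands decreases from $Q^*$ to $Q$, and equal ranks imply (B1)--(B3).

If no $\lambda^6r_0$-box has a model, then there is no solution, by \Cref{obs:clean}. Otherwise start with such a box. While the current $\lambda r$-box contains an $r$-box of larger rank, pass to that box. This happens at most five times.
\end{proof}

\subsection{Deleting an Edge}

Let $Q_0$ be an $r$-box at the center of $Q^*$. Choose an edge $e$ of $W_{Q_0}$ by the first rule that applies:
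\begin{enumerate}
\item a non-predrawn edge with a predrawn end;
\item an edge whose ends have different colors;
\item an edge of a central brick.
\end{enumerate}
The graph $G-e$ is connected. If the first rule does not apply, then $W_{Q_0}$ either has no predrawn vertex or is entirely predrawn. In particular, by (B3), \emph{if $e$ is predrawn, then so is all of $W_{Q^*}$.}

\begin{lemma}\label{lem:redraw}
Let $\DD$ be an extension of $(G,\Gamma)$ or of $(G-e,\Gamma-e)$ with at most $k$ crossings. Then there are a box $Q$ with $W_{Q_0}\subseteq B_Q$ and an extension $\DD'$ of $(G,\Gamma)$ that differs from $\DD$ only in the hull of $Q$ and on the loose bridges of $C_Q$. Each crossing of $\DD'$ is a crossing of $\DD$, and in the planarization it has distance more than $p$ from $B_Q$ and from the loose bridges.
\end{lemma}
\begin{proof}
Surround $Q_0$ by $3k+1$ rings of thickness $2r$, separated from $Q_0$ and from each other by one layer of bricks. This leaves room for an $r$-box $Q_1\subseteq Q^*$ outside them. By \Cref{obs:clean}, one ring is clean. Let $Q$ be the box whose boundary $C=C_Q$ runs through the middle of this ring, and let $B=B_Q$.

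By connectivity, everything drawn in the inner face of the ring belongs to $B$, and the loose bridges lie within the ring. So $\DD$ has a hull at $Q$. Every crossing is either in the hull or separated from $C$ by $r>p$ disjoint cycles.

\emph{Finding a model.} Some model $\MM$ of $Q^*$ has the same state at $Q$ as $\DD$. If $e$ is predrawn, then so is $W_{Q^*}$, and $\Gamma-e$ allows only one state. Otherwise, take an $r$-box $Q'\subseteq Q$ in the ring with one side on $C$. Then $\DD$ restricts to a model of $Q'$, and we apply (B1) and \Cref{lem:state}.

Remove the loose bridges from $\DD$, keeping their attachments, and redraw $B$ in the hull as in $\MM$. If $\DD$ omits $e$, we omit it for now as well. Call the result $\DD_1$. Each bridge of $C$ in $G$ either is entirely present in $\MM$, or has all its edges at $C$ joined to $C_{Q^*}$ in $\MM$ by paths avoiding $C$. So the remaining edges at $C$ that are not in $B$ lie outside the hull in $\MM$ too.

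\emph{Checking the predrawing.} Let $\Gamma_1$ consist of the remaining predrawn subgraph and all vertices of $C$. We claim that $\DD$ and $\DD_1$ draw $\Gamma_1$ isotopically, up to reversing reversible cycles contained in $B$. We use \Cref{obs:iso}.

Among three darts at an attachment of $B$, two are on the same side of the hull boundary, and the drawing on that side determines the cyclic order of all three. So the rotations of $\Gamma_1$ are correct. Now let $Z$ be a directed cycle of $\Gamma_1$ and $x$ a vertex of $\Gamma_1$ not on $Z$. Call $x$ \emph{inner} if it is in $B-V(C)$. We determine the side of $Z$ on which $\DD_1$ places $x$.
\begin{itemize}
\item Suppose that $Z$ has no edge in $B$, or that $x$ is not inner and $Z\not\subseteq B$. Then the side can be read off outside the hull, so it is as in $\DD$.
\item Suppose that $x$ is inner and $Z$ has an edge in $B$. Then the side can be read off inside the hull, so it is as in $\MM$.
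\item Suppose that $x$ is not inner and $Z\subseteq B$. By (B2), there is a predrawn vertex $x_0$ in $C_{Q_1}\cup B_{Q_1}$, and it is outside the hull in all three drawings. So $x$ is on the side of $x_0$ in both $\DD$ and $\DD_1$, and the side of $x_0$ in $\DD_1$ is as in $\MM$.
\end{itemize}
For predrawn vertices, $\DD$ and $\MM$ give the same sides unless $Z$ is a reversible cycle that they direct differently. Such a cycle cannot have edges both in and out of $B$. Indeed, at an attachment where it enters $B$, the two arcs lie directly to its left and right, so the state determines its direction. This proves the claim.

\emph{Completing the drawing.} In $\DD$, the loose bridges in one corner of the remaining graph lie in a disc that touches this graph only at their attachment $v\in V(C)$. By the claim, we can put tiny copies of these discs, in the same order, into the corresponding corners of $\Gamma_1$ at $v$. This restores the predrawing.

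If $e$ is missing, add it as in $\MM$. If $e$ is predrawn, then so is the inner cycle of the ring. The predrawing is already correct outside this cycle, and the predrawn part inside it is now drawn as in $\MM$. So in all cases we obtain an extension of $(G,\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:delete}
$(G,\Gamma)$ has a solution if and only if $(G-e,\Gamma-e)$ has one.
\end{lemma}
\begin{proof}
Let $\DD$ be a solution for $G'\in\{G,G-e\}$, and take $Q$ and $\DD'$ from \Cref{lem:redraw}. The conditions on tags still hold. By (P1), each vertex of a pattern is joined to an anchor by fewer than $p$ ordinary edges. So an occurrence in $\DD'$ avoids the edges of loose bridges, and it meets the hull only with the interiors of its paths.

Suppose that such an occurrence lies in $G'$. In $\DD$, its paths are redrawn within the hull. Since $\DD$ has at most $k$ crossings and $\PP$ is safe, a pattern of $\PP$ then occurs in $\DD$, a contradiction. If $G'=G$, we conclude that $\DD'$ is a solution. As $e$ is uncrossed, $\DD'-e$ is a solution as well.

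If $G'=G-e$, we conclude that every occurrence in $\DD'$ uses $e$ between two inner vertices of a path. This is impossible if $e$ was chosen by one of the first two rules. Under the third rule, $W_{Q_0}$ has one color and either is entirely predrawn or has no predrawn vertex. So all paths of the occurrence that meet $W_{Q_0}$ have the same color and mark, and they may use all of $W_{Q_0}$.

Make the occurrence connected by adding fewer than $p$ auxiliary curves outside the hull, without crossings. Remove small neighborhoods of the pattern vertices and of the ends of these curves. Since anchors have degree at most four, the paths fall into at most $4p$ pieces. Apply \Cref{thm:tools}(b) to the union of $W_{Q_0}$ and the pieces that meet it, and reroute these pieces to avoid $e$. Together with the curves, the occurrence stays connected and keeps its rotations, so its isotopy class is unchanged. We have found an occurrence that avoids $e$, a contradiction. Hence $\DD'$ is a solution for $G$.
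\end{proof}

\section{Solving the Case of Bounded Treewidth}\label{sec:solve}

We now assume that $\tw(G)$ is bounded and that $G$ has at least two edges. A \emph{layout} is a subcubic tree $T$ with leaf set $E(G)$. Each edge of $T$ defines a \emph{cut} of $E(G)$ into two sides. In the planarization $H$ of a solution, each edge inherits the side of the edge of $G$ that contains it. A corner of $H$ is \emph{mixed} if its darts are on different sides.

The layout should also reflect $\Gamma$. We therefore define sets of edges, called \emph{nets}:
\begin{itemize}
\item for each vertex of $G$, its edges;
\item for each corner of $\Gamma$, its edges;
\item for each face of $\Gamma$, the edges on its boundary and all edges at the isolated vertices of $\Gamma$ in it.
\end{itemize}
Nets are unaffected by reversing cycles, and each edge is in at most eight of them. A cut \emph{splits} a net that has edges on both sides. The \emph{width} of $T$ is the largest number of nets split by one cut.

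\begin{lemma}\label{lem:layout}
In FPT time we can find a layout of bounded width or conclude that there is no solution.
\end{lemma}
\begin{proof}
Let $H$ be the planarization of a solution, so $\tw(H)\le\tw(G)+k$. In the tree from \Cref{thm:tools}(d), keep one leaf for each edge of $G$. In each cut at most $2k$ edges of $H$ change sides, so the number of mixed corners stays bounded. If the net of a vertex, corner or face is split, then this vertex, corner or face contains a mixed corner of $H$. For a face this holds because $H$ is connected, so the corners in the face link all edges in it and on its boundary. Hence this layout has bounded width.

To find a layout, consider the incidence graph of edges and nets. A layout of width $w$ gives it a tree decomposition of width $O(w+1)$: put each edge at its leaf and each net along the subtree spanned by its edges. Conversely, given a subcubic tree decomposition, attach each edge as a leaf at a copy of a bag containing it. A split net then belongs to the bag at the cut or has an edge in this bag. So both conversions lose only a constant factor, and \Cref{thm:tools}(e) applies.
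\end{proof}

\subsection{Removing Alternations}

\begin{lemma}\label{lem:dealt}
Let $T$ be a layout of bounded width $w$. If there is a solution, then there is one in which every cut of $T$ has boundedly many mixed corners.
\end{lemma}
\begin{proof}
Choose a solution that minimizes the total number of mixed corners over all cuts. Let $H$ be its planarization, and fix a cut. A \emph{move} redraws $H$ so that all corners that are not mixed survive and the number of mixed corners drops. Any other cut has a side $A$ contained in one side of ours. Its number of mixed corners is twice the number of darts in $A$ minus twice the number of corners within $A$, and a move does not increase this. Hence \emph{no move yields a solution.}

Let $S$ consist of the vertices with a mixed corner, the crossings, and their neighbors in $H$. Then $|S|\le w+5k$. In each face of $H$, consider the maximal stretches of the boundary walk on the first side of the cut. Join the two mixed corners that delimit each stretch by an arc running along it. The arcs form a plane multigraph $N$ on $S$, and each mixed corner is the end of one arc. We may assume that there is an arc, and we must bound their number.

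Each face of $N$ contains edges from only one side, and the side changes across every arc. Each corner of $N$ contains one \emph{run}, a maximal interval of darts from one side. Call a face of $N$ a \emph{petal} or a \emph{lens} if it is an open disc whose boundary walk has length one or two, respectively. Its interior avoids $S$. If its interior meets $\Gamma$ and one of its arcs lies in the face $f$ of $\Gamma$, then the net of $f$ has an edge on its side of the cut. To see this, walk inwards from the arc until reaching $\Gamma$.

\emph{There are few petals.} Vertices with at most four runs carry at most $4|S|$ petals. Let $X$ be a petal at another vertex $z$, which is then not a crossing. The following two moves preserve $\Gamma$ up to isotopy.
\begin{enumerate}
\item If the interior of $X$ avoids $\Gamma$, or the next run at $z$ has no predrawn dart, slide $X$ past that run.
\item If $X$ has no predrawn dart at $z$, and another petal at $z$ from the same side has its arc in the same face of $\Gamma$, put $X$ next to that petal.
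\end{enumerate}
Neither move creates an occurrence. Indeed, suppose that the part corresponding to $\Pi$ meets the interior of $X$. By (P2), each of its components meets $S$, so it has a dart at $z$ in $X$. If it has at most one dart at $z$ outside $X$, then the move is an isotopy of this part. Otherwise, by (P3), all its darts at $z$ are predrawn. Then the move is a slide that passes none of them, which is again an isotopy.

So neither move applies. In particular, the interior of $X$ meets $\Gamma$, and the next run has a predrawn dart. If $X$ has a predrawn dart at $z$, then its last such dart starts a corner of $\Gamma$ with a split net. This accounts for at most $w$ petals. Otherwise, the arc of $X$ lies in a face of $\Gamma$ with a split net. By the second move, this face, the vertex $z$ and the side determine $X$. This accounts for at most $2w|S|$ petals.

\emph{Chains of lenses are short.} Let $L_1,\dots,L_t$ be distinct lenses, where $t\ge5$ and $L_i$ and $L_{i+1}$ share the arc $\alpha_i$. They have two common tips, the \emph{poles}, which may be at the same vertex and are not crossings. For $2\le i\le t-2$, swapping $L_i$ and $L_{i+1}$ is a move. We show that it yields a solution for all but boundedly many $i$, so $t$ is bounded.

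The swap preserves $\Gamma$ if the interior of one of the two lenses avoids $\Gamma$. Otherwise, by \Cref{obs:iso}, it preserves $\Gamma$ except possibly in two cases.
\begin{itemize}
\item Both lenses have predrawn darts at the same pole. Then $\alpha_i$ ends in a corner of $\Gamma$ with a split net. This happens for at most $w$ values of $i$.
\item One of the lenses contains a predrawn path between the poles. The face of $\Gamma$ containing $\alpha_i$ has a split net. Among any five such values of $i$, the paths at the second and fourth separate the third arc from the first. So this happens for at most $4w$ values of $i$.
\end{itemize}

It remains to consider patterns. The disc $U_j$ formed by $L_1,\dots,L_j$ contains no crossing, and thus no end of a path edge. So an occurrence meets it in at most $p$ vertices besides the poles, some edges among these vertices and the poles, and at most one subpath from pole to pole. Call any subgraph of this form a \emph{picture}. We consider pictures up to isotopy of the disc fixing the poles, remembering marks and colors but not the length of the subpath. There are boundedly many pictures, and the sets $\tau_j$ of pictures present in $U_j$ increase with $j$. Hence $\tau_{i-1}=\tau_{i+1}$ for all but boundedly many $i$.

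For such an $i$, suppose that there is an occurrence after the swap. Its part in $U_{i-1}\cup L_{i+1}$ is a picture in $\tau_{i+1}$, so we can replace it by a copy within $U_{i-1}$. The new occurrence avoids the interior of $L_{i+1}$. It was therefore present before the swap, a contradiction.

\emph{Counting arcs.} For a face $F$ of $N$, let $|F|$ be its boundary length and $\chi(F)$ its Euler characteristic. Euler's formula gives
\[
\sum_F\bigl(|F|-2\chi(F)\bigr)=2|S|-4 .
\]
A petal contributes $-1$, a lens contributes $0$, and any other face contributes at least $|F|/3$. So the faces that are not lenses have bounded total boundary length. Every maximal chain of lenses ends at such a face, unless a single chain fills the sphere. Thus there are boundedly many chains, each of bounded length, and $N$ has boundedly many arcs.
\end{proof}

\subsection{Guessing the Rotation System}

\begin{lemma}\label{lem:mso}
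Given a layout $T$ of bounded width, we can decide in FPT time whether there is a solution.
\end{lemma}
\begin{proof}
Form a relational structure from $T$, the darts of $G$ and the nets. Relate each dart to its leaf, to its vertex, and, if it is predrawn, to its two corners and its face in $\Gamma$. Relate each isolated vertex of $\Gamma$ to its face, and add colors, marks and tags. As in \Cref{lem:layout}, this structure has bounded treewidth. By \Cref{thm:tools}(e), it suffices to give an MSO sentence of bounded length.

\emph{Guessing the drawing.} The sentence chooses at most $k$ pairs of crossing edges, subject to the conditions on tags, with no pair entirely predrawn. A finite disjunction chooses the order of the crossings along each edge and an alternating rotation at each crossing. This defines the planarization $H$, which has at most $4k$ additional darts.

Let $\sigma(d)$ be the successor of a dart $d$ of $G$ in a solution from \Cref{lem:dealt}, and join the leaves of $d$ and $\sigma(d)$ by a path in $T$. The paths through an edge of $T$ correspond to mixed corners, so at most a bounded number $q$ of them meet any node. Root $T$ and color the paths greedily, in order of the depth of their highest nodes. This partitions them into $q$ classes of disjoint paths. We describe each class by three sets: its tree edges, its darts $d$, and its darts $\sigma(d)$. Then $\sigma(d)=d'$ holds exactly if, for some class, $d$ is in the second set, $d'$ is in the third, and the first connects their leaves. The sentence guesses these $3q$ sets and checks that they define a cyclic order at every vertex.

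\emph{Checking the drawing.} The rotations embed $H$ in an orientable surface. Let $K$ be a subgraph of $H$. Two darts have the same face of $K$ on their left exactly if one can be reached from the other by following facial walks of $H$ and reversing darts of edges outside $K$. This is a transitive closure, so it is expressible in MSO with $K$ as a set variable. All remaining conditions can be stated using this relation and the rotations.
\begin{itemize}
\item The surface is the sphere if and only if every cycle has two faces~\cite{MT}.
\item The drawing is an extension if and only if, after reversing a guessed set of reversible cycles, the predrawn subgraph has the rotations and faces of $\Gamma$ (\Cref{obs:iso}).
\item A pattern occurs if and only if there are vertices, edges and disjoint paths with the right marks and colors whose part corresponding to $\Pi$ has the rotations and faces of a drawing equivalent to $\Pi$.\qedhere
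\end{itemize}
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
For each map $h$ of the normal form, do the following. As long as \Cref{thm:tools}(a) finds a wall large enough for \Cref{lem:box}, either reject $h$ or delete the edge $e$ of \Cref{lem:delete}. The graph stays connected, and after at most $|E(G)|$ rounds its treewidth is bounded. Then \Cref{lem:layout,lem:mso} decide whether there is a solution. We accept if there is one for some $h$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once alternations are removed, the whole embedding is available to the formula, and planarity, the predrawing and the patterns are all checked through the same face relation. The proof works equally if no cycle is declared reversible. It thus also covers extensions that preserve the orientation of every component, a variant left for future work in~\cite{HKP}.

We leave open whether \Cref{thm:main} holds for disconnected graphs, for the coarser equivalence that lets every component of $\Gamma$ be mirrored, and for paths that switch between $\Gamma$ and the rest of the graph. In the last case, our choice of the deleted edge no longer works.

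\begin{thebibliography}{99}
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{Angelini} P.~Angelini, G.~Di~Battista, F.~Frati, V.~Jel\'inek, J.~Kratochv\'il, M.~Patrignani, and I.~Rutter. Testing planarity of partially embedded graphs. \emph{ACM Trans. Algorithms} 11, 2015.
\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{BP} M.~Boja\'nczyk and Mi.~Pilipczuk. Optimizing tree decompositions in MSO. \emph{Log. Methods Comput. Sci.} 18, 2022. arXiv:1701.06937.
\bibitem{CH} \'E.~Colin de Verdi\`ere and P.~Hlin\v{e}n\'y. A unified FPT framework for crossing number problems. \emph{ESA} 2025. arXiv:2410.00206.
\bibitem{CM} \'E.~Colin de Verdi\`ere and T.~Magnard. An FPT algorithm for the embeddability of graphs into two-dimensional simplicial complexes. \emph{ESA} 2021.
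\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs I. Recognizable sets of finite graphs. \emph{Inf. Comput.} 85, 1990.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. Crossing number is NP-complete. \emph{SIAM J. Algebraic Discrete Methods} 4, 1983.
\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theor. Comput. Sci.} 1, 1976.
\bibitem{GHR} J.~Geelen, T.~Huynh, and R.~B. Richter. Explicit bounds for graph minors. \emph{J. Comb. Theory B} 132, 2018. arXiv:1305.1451.
\bibitem{Grohe} M.~Grohe. Computing crossing numbers in quadratic time. \emph{J. Comput. Syst. Sci.} 68, 2004.
\bibitem{HH} T.~Hamm and P.~Hlin\v{e}n\'y. Parameterised partially-predrawn crossing number. \emph{SoCG} 2022. arXiv:2202.13635.
\bibitem{HKP} T.~Hamm, F.~Klute, and I.~Parada. Computing crossing numbers with topological and geometric restrictions. arXiv:2412.13092, 2024.
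\bibitem{JKR} V.~Jel\'inek, J.~Kratochv\'il, and I.~Rutter. A Kuratowski-type theorem for planarity of partially embedded graphs. \emph{Comput. Geom.} 46, 2013.
\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{MR} M.~M\"unch and I.~Rutter. Parameterized algorithms for beyond-planar crossing numbers. \emph{GD} 2024.
\bibitem{RS5} N.~Robertson and P.~D. Seymour. Graph minors V. Excluding a planar graph. \emph{J. Comb. Theory B} 41, 1986.
\bibitem{RS7} N.~Robertson and P.~D. Seymour. Graph minors VII. Disjoint paths on a surface. \emph{J. Comb. Theory B} 45, 1988.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.
\bibitem{Simon} I.~Simon. Piecewise testable events. \emph{Automata Theory and Formal Languages}, LNCS 33, 1975.
\end{thebibliography}

\end{document}
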